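# ON-OFF privacy by colouring an interval

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ye, Naim and El Rouayheb proved inner and outer bounds on the download rate of ON-OFF private retrieval with Markov requests. Their inner bound rests on a five-step allocation algorithm and a long verification. We give a short, self-contained proof of their full theorem. Each possible value of the protected requests gets its own colouring of the unit interval, and the query is the set of colours seen at one uniformly distributed point.

## 1. The theorem

We use the model of [1]. Let $N=\{1,\dots,n\}$ with $n\ge2$. A user's requests $X_0,X_1,\dots$ form a Markov chain on $N$. At each time, privacy is ON or OFF, and it is ON at time $0$. These statuses are public and independent of the requests, so we treat them as fixed. A scheme may use only the statuses up to the current time.

At time $t$ a server holds fresh messages $W_t=(W_{1,t},\dots,W_{n,t})$. They are independent uniform $L$-bit strings, independent of the requests, the user's private randomness and all earlier messages. The user sends a query $Q_t$, computed from private randomness and $X_0,\dots,X_{t+\omega}$, where $\omega\ge1$. The server returns a string $\rho_t(Q_t,W_t)$ of $\ell(Q_t)$ bits. There are two requirements for every $t$.

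* **Decodability.** The user recovers $W_{X_t,t}$ with probability one.
* **Privacy.** $(Q_0,\dots,Q_t)$ is independent of $X_{B_t}=(X_i)_{i\in B_t}$, where
$$B_t=\{i\le t:\text{privacy is ON at time } i\}\cup\{i:i\ge t+1\}.$$

Rates $(R_t)_{t\ge0}$ are *achievable* if some such scheme has $\mathbb E\,\ell(Q_t)/L\le 1/R_t$ for all $t$.

Let $\tau\le t$ be the last ON time, and put
$$U_t=(X_\tau,X_{t+1}),\qquad p_u(x)=\Pr(X_t=x\mid U_t=u)\quad(u\in N^2).$$
For each $x$, sort the $m=n^2$ numbers $p_u(x)$ as $a_1(x)\le\dots\le a_m(x)$, and set
$$\lambda_k=\sum_{x\in N}a_k(x),\qquad \lambda_0=0.$$
Let $\theta_k=\lambda_k-\lambda_{k-1}$ for $k<n$, and let $\theta_n=1-\lambda_{n-1}$. All these quantities depend on $t$. Summation by parts gives
$$\sum_{k=1}^n k\theta_k=n-\sum_{k=1}^{n-1}\lambda_k. \tag{1}$$

**Theorem** ([1, Theorem 1]).

(a) *The rates $(R_t)$ are achievable if $1/R_t\ge\sum_{k=1}^n k\theta_k$ for every $t$. The scheme runs in time polynomial in $n$.*

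(b) *Achievable rates satisfy $1/R_t\ge\sum_{x}\max_u p_u(x)$ for every $t$.*

The statement in [1] treats every $p_u$ as defined. If $\Pr(U_t=u)=0$, we allow $p_u$ to be any distribution in (a), and we omit $u$ from the maximum in (b).

## 2. Previous proofs and what is new

The case $n=2$ was solved in [2], and the general theorem in [1]. The difficulty lies in (a). The proof in [1] passes to a linear program over multisets and builds a feasible point one query size at a time. It withdraws mass from a residual matrix, synchronises the withdrawals across rows, and merges duplicate entries. Three propositions, proved in Appendices E–G, check that the mass never runs out and that the output has the required marginals, independence and size distribution. A chain of mutual-information estimates in Appendix C then gives privacy over time.

The companion paper [3] and the sequel [4] use constructions of the same kind in related models. I know of no simpler earlier proof.

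**The contribution here is a direct proof of (a).** We treat each $u$ separately, so there is nothing to synchronise. The marginals and the independence hold by construction, and the size bound follows by looking at one point of the interval. The linear program, the multisets, the residual matrix and the three propositions are all unnecessary. Privacy over time takes a short induction.

The scheme produces a query in $O(n^3)$ operations, whereas [1] first builds a table with an $O(n^6)$ bound. The same argument also proves the obfuscation bound of [4] and a coupling theorem of Makur and Singh [5] in a few lines each.

Several ingredients are known, although Section 3 proves everything it uses.

* Writing $X$ as a function of $U$ and a seed independent of $U$ is the functional representation lemma [6, Appendix B]. Uniform seeds of this kind appear as privacy-preserving signals in [7].
* Our colouring is a form of maximal coupling to a common reference distribution. See [8] for a recent discussion of such couplings and of the number of distinct values they produce.
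* The cutoff $a_{n-1}$, the pigeonhole bound on $\lambda_{n-1}$, and the allowance of one extra message per exceptional $u$ all occur in [1].
* Our proof of (b) is a condensed form of the one in [1].

## 3. The proof

### 3.1 A colouring lemma

Consider any $m$ distributions $p_u$ on $N$, and again write $a_k(x)$ for the $k$-th smallest of the numbers $p_u(x)$. All intervals below are closed on the left and open on the right.

**Lemma.** *Let $r:N\to[0,1]$ satisfy $\sum_x r(x)\le1$. There are step functions $f_u:[0,1)\to N$ such that each set $f_u^{-1}(x)$ has length $p_u(x)$, and such that the sets*
$$C(s)=\{f_u(s):\text{all }u\}$$
*satisfy, for $S$ uniform on $[0,1)$,*
$$\Pr\bigl(|C(S)|\le k\bigr)\ \ge\ \sum_x\min\{r(x),a_k(x)\}\qquad(1\le k\le m).$$

*Proof.* Lay out consecutive intervals $I_1,\dots,I_n$ in $[0,1)$, where $I_x$ has length $r(x)$. Think of $f_u$ as a colouring in which colour $x$ has quota $p_u(x)$. First, for each $x$, give colour $x$ to the initial segment of $I_x$ of length $\min\{r(x),p_u(x)\}$. No quota is exceeded, and the quotas sum to $1$. We can therefore colour the rest of $[0,1)$ from left to right, using up the remaining quotas of $1,\dots,n$ in turn.

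Now let $s$ lie in the initial segment of $I_x$ of length $\min\{r(x),a_k(x)\}$. Then $f_u(s)=x$ whenever $p_u(x)\ge a_k(x)$, and this holds for all but at most $k-1$ indices $u$. Hence $|C(s)|\le k$. These segments are disjoint for different $x$, so their lengths add. ∎

**Illustration.** Take the three distributions below and $r=a_2=(0.3,0.3,0.3)$. Each digit in a colouring stands for length $0.1$. Bold digits are assigned in the second pass.

| $p_u$ | $I_1$ | $I_2$ | $I_3$ | rest |
|---|---|---|---|---|
| $(0.6,0.3,0.1)$ | 1 1 1 | 2 2 2 | 3 **1 1** | **1** |
| $(0.3,0.2,0.5)$ | 1 1 1 | 2 2 **3** | 3 3 3 | **3** |
| $(0.1,0.6,0.3)$ | 1 **2 2** | 2 2 2 | 3 3 3 | **2** |
| number of colours | 1 2 2 | 1 1 2 | 1 2 2 | 3 |

### 3.2 Proof of (a)

**The scheme.** Fix $t$. For each $x$, at most $n-2$ indices $u$ have $p_u(x)<a_{n-1}(x)$. Since $n(n-2)<n^2$, some $u$ satisfies $p_u(x)\ge a_{n-1}(x)$ for every $x$. Summing over $x$ gives $\lambda_{n-1}\le1$. So the Lemma applies with $r=a_{n-1}$, and gives
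$$\Pr\bigl(|C(S)|\le k\bigr)\ge\lambda_k\qquad(1\le k\le n-1). \tag{2}$$
The user knows $U_t$ and $X_t$, and acts as follows.

> Using fresh randomness, draw $S_t$ uniformly from $f_{U_t}^{-1}(X_t)$. Download the messages indexed by $Q_t=C(S_t)$.

The set being sampled has length $p_{U_t}(X_t)$, which is positive almost surely. Decodability holds because $X_t=f_{U_t}(S_t)\in Q_t$.

**Privacy.** The set $B_t$ contains $\tau$ and $t+1$, and no index strictly between them. By the Markov property, the conditional law of $X_t$ given $X_{B_t}$ is therefore $p_{U_t}$. (This is trivial if $\tau=t$.) So, given $X_{B_t}$ with $U_t=u$, the density of $S_t$ on each nonempty colour class $f_u^{-1}(x)$ is $p_u(x)\cdot 1/p_u(x)=1$. Thus
$$S_t\text{ is uniform on }[0,1)\text{ and independent of }X_{B_t}. \tag{3}$$

This proves privacy at time $0$. For $t\ge1$, suppose that $(Q_0,\dots,Q_{t-1})$ is independent of $X_{B_{t-1}}$. Since $B_{t-1}=B_t\cup\{t\}$, the pair $(Q_t,X_{B_t})$ is a function of $X_{B_{t-1}}$ and fresh randomness. The pair is therefore independent of $(Q_0,\dots,Q_{t-1})$. By (3), its two members are independent of each other. Hence $(Q_0,\dots,Q_{t-1})$, $Q_t$ and $X_{B_t}$ are mutually independent, which proves privacy at time $t$.

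**Download cost.** Since $1\le|Q_t|\le n$, statements (1)–(3) give
$$\frac{\mathbb E\,\ell(Q_t)}{L}=\mathbb E|Q_t|=n-\sum_{k=1}^{n-1}\Pr(|Q_t|\le k)\le n-\sum_{k=1}^{n-1}\lambda_k=\sum_{k=1}^n k\theta_k .$$

**Running time.** As in [1], the input is the table of the $n^3$ numbers $p_u(x)$. We count arithmetic operations, comparisons and a uniform random draw at unit cost. Sorting finds all the $a_{n-1}(x)$ in $O(n^3\log n)$ operations, and linear-time selection [9] reduces this to $O(n^3)$.

For each $u$, the first pass colours at most $n$ intervals and leaves at most $n$ gaps. The second pass makes at most $n-1$ further cuts. So $f_u$ has at most $3n$ pieces, and can be built, evaluated or sampled from in $O(n)$ operations. There are $n^2$ indices $u$, so the query takes $O(n^3)$ operations in all. ∎

### 3.3 Proof of (b)

Take any scheme and fix $t$. For a query $q$, let $D(q)$ be the set of $x$ such that the answer $\rho_t(q,w)$ determines $w_x$, as $w$ ranges over all message tuples. The answer takes at least $2^{L|D(q)|}$ values, so $\ell(q)\ge L|D(q)|$.

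The tuple $W_t$ is independent of everything the user knows before the answer arrives, and each of its finitely many values has positive probability. Decodability therefore forces $X_t\in D(Q_t)$ almost surely.

By privacy, $Q_t$ is independent of $U_t$. So for every $x$, and every $u$ of positive probability,
$$\Pr\bigl(x\in D(Q_t)\bigr)=\Pr\bigl(x\in D(Q_t)\mid U_t=u\bigr)\ge p_u(x).$$
Maximising over $u$ and summing over $x$ gives
$$\frac1{R_t}\ge\frac{\mathbb E\,\ell(Q_t)}L\ge\mathbb E|D(Q_t)|\ge\sum_x\max_u p_u(x).\qquad∎$$

## 4. Two further consequences of the Lemma

This section is not needed for the Theorem. Let $p_1,\dots,p_m$ be any distributions on $N$, with $a_k$ and $\lambda_k$ defined as before and $a_0=0$. A *coupling* is a random vector $(Z_1,\dots,Z_m)$ with $Z_u\sim p_u$ for each $u$. Write $G$ for its number of distinct entries.

**Corollary 1.** *Some coupling satisfies $\Pr(G\le k)\ge\min\{1,\lambda_k\}$ for all $1\le k\le m$.*

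*Proof.* Since $\lambda_m\ge1$, there is a least $j$ with $\lambda_j\ge1$. Let $r$ be the convex combination of $a_{j-1}$ and $a_j$ with total mass $1$. Then $\sum_x\min\{r(x),a_k(x)\}$ equals $\lambda_k$ for $k<j$ and equals $1$ for $k\ge j$. Apply the Lemma and take $Z_u=f_u(S)$. ∎

Suppose that $X$ has law $p_u$ given $U=u$. With these colourings, the sampling rule of Section 3.2 gives a set that contains $X$, is independent of $U$, and has size at most $k$ with probability at least $\min\{1,\lambda_k\}$. For $m=n$, this is the obfuscation bound in [4, Theorem 1].

**Corollary 2** (Makur and Singh [5, Theorem 4]). *If $\lambda_{m-1}\le1$, then the minimum of $\mathbb E\,G$ over all couplings is $\lambda_m$.*

*Proof.* In any coupling, $x$ appears with probability at least $a_m(x)$, so $\mathbb E\,G\ge\lambda_m$. Summing all the numbers $p_u(x)$ gives $\lambda_1+\dots+\lambda_m=m$. The coupling of Corollary 1 therefore has
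$$\mathbb E\,G=m-\sum_{k=1}^{m-1}\Pr(G\le k)\le m-\sum_{k=1}^{m-1}\lambda_k=\lambda_m.\qquad∎$$
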